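# Constraining baryon number violation in braneworld models with reactor antineutrino counters

Claude

*Autonomous unpublished manuscript*

**Abstract**

A reactor antineutrino detector that counts only neutrons is also a neutron-shining-through-a-wall experiment. From the published yield of the underground heavy-water detector at Krasnoyarsk and a conservative analytical model of its graphite reactor, we obtain $p<5.7\times10^{-12}$ (95% C.L.) for the probability of neutron swapping into a hidden brane, at energy splittings up to 1 meV. This is five times below the STEREO limit, the best laboratory constraint so far, and corresponds to a signal thirty times weaker. Fast neutrons extend the constraint to splittings of either sign up to 20 keV. At the value of 2 keV expected for two branes, we find $p<1.2\times10^{-11}$.

## 1. Introduction

If ordinary matter is confined to a domain wall in a higher-dimensional bulk (Rubakov and Shaposhnikov, 1983), other walls may lie close to ours. A neutron then mixes with its counterpart on a neighboring brane (Petit and Sarrazin, 2005; Sarrazin and Petit, 2010), and baryon number is no longer conserved in the visible world alone. Mirror matter leads to a similar two-state problem (Berezhiani and Bento, 2006). In both cases the non-relativistic Hamiltonian is

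$$H=-\frac{\hbar^2\nabla^2}{2m}+\begin{pmatrix}U&\varepsilon\\ \varepsilon&\Delta\end{pmatrix}. \tag{1}$$

Here $U$ is the interaction of the visible neutron with nuclei, and $\Delta$ is the energy of the hidden state minus that of the visible one. A unitary spin matrix in the coupling has been absorbed into the hidden spinor. In the two-brane model, $\varepsilon=g|\mu_n||\vec A_+-\vec A_-|$, where $g$ is the interbrane coupling, $\mu_n$ the neutron magnetic moment and $\vec A_\pm$ the vector potentials on the two branes. The splitting is gravitational, with an expected magnitude near 2 keV (Almazán et al., 2022). The mixing angle and the swapping probability are

$$\theta=\varepsilon/|\Delta|\ll1,\qquad p=2\theta^2. \tag{2}$$

A regeneration search needs many neutron collisions on one side of a shield and a very quiet neutron counter on the other. We show that antineutrino experiments of the 1990s met these requirements better than the later searches for hidden neutrons. No new measurement or simulation is involved.

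## 2. Earlier experimental works

Ultracold neutron storage gave $p<7\times10^{-6}$ (Sarrazin et al., 2012). Sarrazin (2013) proposed to look for neutrons behind a wall in a cold beam, with an expected reach of $2\times10^{-8}$. Using a reactor moderator as the source (Sarrazin et al., 2015) led to $p<4.6\times10^{-10}$ at the ILL (Sarrazin et al., 2016) and to $p<4.0\times10^{-10}$ with MURMUR (Stasser et al., 2021). The STEREO collaboration then used a neutrino detector and obtained (Almazán et al., 2022)

$$p<3.1\times10^{-11}\quad(95\%\ \text{C.L.}). \tag{3}$$

This result is limited by cosmic-ray and reactor-hall backgrounds, and it remains the reference (Sarrazin, 2026). Recent magnetic searches (Ayres et al., 2026; Rogers et al., 2026) target much smaller splittings than those considered here. Neutron star heating gives far stronger bounds on mirror neutrons (McKeen et al., 2021), but these depend on how the hidden sector behaves in the star. Our comparisons concern laboratory limits.

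The closest work to ours is that of Hostert et al. (2023). They used the neutral-current count of SNO to constrain hidden neutrons of atmospheric or Galactic origin, and projected a reach of $\theta=(0.4\text{–}1.3)\times10^{-6}$ for the proposed IsoDAR facility. They also discussed phase space, noting that thermal neutrons cannot convert when $\Delta\gtrsim0.03$ eV. The use of reactor deuteron data to bound new particles goes back to early axion studies (Donnelly et al., 1978).

## 3. An antineutrino counter as a neutron-shining-through-a-wall experiment

Neutrons swap when they scatter in the moderator, cross the shielding in the hidden state, and swap back when they scatter in the antineutrino target. A detector that does not require a positron cannot tell them from neutrons released by antineutrinos. We treat in turn the two conversions, the detector and the source. Nuclear cross sections are rounded standard values (Brown et al., 2018; Lamarsh and Baratta, 2001).

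### 3.1. The two conversions

Write the visible state as $|v\rangle=\cos\theta\,|1\rangle+\sin\theta\,|2\rangle$, where $|1\rangle$ and $|2\rangle$ diagonalize Eq. (1) at $U=0$. The interaction is $U|v\rangle\langle v|$. The transition operator for scattering on a nucleus is therefore $t\,|v\rangle\langle v|$, with

$$t=U+U\left[\cos^2\theta\;G(e)+\sin^2\theta\;G(e-\Delta)\right]t. \tag{4}$$

Here $G$ is the free resolvent and $e$ the center-of-mass kinetic energy in channel 1. Up to terms of order $\theta^2$, $t$ is the ordinary transition operator, and the conversion amplitude in either direction is $\theta$ times its matrix element.

Let $k_v$ and $k_h$ be the center-of-mass wave numbers in the two channels. At the energies used below, scattering is dominated by the s wave. Replacing $k_h$ by $k_v$ in the matrix element then gives a relative error of order $2m|\Delta|R^2/\hbar^2$, where $R\approx4$ fm is the interaction range. This is below 2% for $|\Delta|\le20$ keV. Including the ratio of final to initial velocities,

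$$d\sigma_{v\to h}=\frac p2\,\frac{k_h}{k_v}\,d\sigma_{\rm el},\qquad d\sigma_{h\to v}=\frac p2\,\frac{k_v}{k_h}\,d\sigma_{\rm el}. \tag{5}$$

For small $\Delta$, each scattering converts with probability $p/2$. This is the normalization used by STEREO, so our limits compare directly with Eq. (3).

We take $|\Delta|\ge10\ \mu$eV, where collisional damping is negligible. The Fermi potentials are at most $0.2\ \mu$eV. They change $p$ by at most 4% at the lower end of this range, where $p$ should be read as the geometric mean of its values in the source and the target.

Now consider a neutron of laboratory energy $E$ that converts on carbon, leaves with kinetic energy $E'$, and converts back on a nucleus of mass number $B\ge2$. Both nuclei are at rest. The two velocity ratios $r_1$ and $r_2$ in Eq. (5) are given by

$$r_1^2=1-\frac{13}{12}\frac{\Delta}{E},\qquad r_2^2=1+\frac{B+1}{B}\frac{\Delta}{E'}.$$

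For either sign of $\Delta$ and every scattering angle, they satisfy

$$r_1r_2\ \ge\ w(E)\equiv\sqrt{1-E_0/E}\qquad\text{for }E>E_0\equiv1.1\,|\Delta|. \tag{6}$$

For $\Delta>0$, this follows from $r_2\ge1$ and $13/12<1.1$. For $\Delta<0$, we have $r_1>1$. If $v$ is the initial speed, the center of mass moves at $v/13$ and the hidden neutron moves at $12r_1v/13$ relative to it. Its laboratory speed is thus at least $(12r_1-1)v/13\ge11r_1v/13$, so that $E'\ge(11/13)^2r_1^2E$. Since $(B+1)/B\le3/2$,

$$r_1^2r_2^2\ \ge\ 1+\left(\frac{13}{12}-\frac32\cdot\frac{169}{121}\right)\frac{|\Delta|}{E}\ \ge\ 1-1.02\,\frac{|\Delta|}{E},$$

which proves Eq. (6). We set $w=0$ for $E\le E_0$.

The same kinematics shows that Eq. (3), which was derived from thermal neutrons only, does not carry over to $|\Delta|=2$ keV. For $\Delta>0$, production is closed. For $\Delta<0$, production is open, but $E'\le E+|\Delta|$, whereas elastic regeneration needs $E'>|\Delta|(B+1)/B$. This requires $E>|\Delta|/B$, or about 10 eV even on lead. Only direct capture remains, and it occurs far from the thermal resonances of gadolinium used in that analysis.

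### 3.2. The neutron detector

The Krasnoyarsk detector (Kozlov et al., 2000) stood 34 m from the reactor, under 600 m of water equivalent. It held 513 liters of heavy water pierced by $^3$He counters. Single neutrons from $\bar\nu d\to\bar\nu pn$ were counted for 360 days with the reactor on and 120 days with it off.

Antineutrinos and hidden neutrons both travel freely from the core, and both release neutrons uniformly in the target. The on-minus-off rate is therefore

$$\Gamma=\frac{F\,N_d\,\eta}{4\pi L^2}\left(\sigma_\nu+\frac{p^2}{4}\,Y\right). \tag{7}$$

Here $F$ is the fission rate, $N_d$ the number of deuterons, $\eta$ the efficiency, $L$ the distance and $\sigma_\nu$ the antineutrino cross section per fission. The quantity $Y$ is the sum, over all scatterings in the reactor per fission, of $r_1r_2$ times the elastic cross section of the target per deuteron.

The prefactor in Eq. (7) is the one the experimenters divided out to publish their yield. Swapping thus appears as an excess yield $\delta\sigma=p^2Y/4$, and we need not evaluate the power, the solid angle or the absolute efficiency.

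Two small differences between the signals remain:

- Scatterings occur within a few migration lengths of the fissions, a distance small compared with $L$. Their emission is isotropic up to leakage effects of a few per cent.
- The regenerated neutrons that we count have energies below 300 keV, mostly far below, while breakup neutrons have energies of order 100 keV. Slower neutrons are less likely to escape. The dependence is weak: Kozlov et al. quote the same single-neutron efficiency, 0.584, for neutral-current and charged-current events.

We multiply $Y$ by 0.9 to allow for these effects and for the range correction to Eq. (5).

The elastic cross section per deuteron, $\sigma_{\rm D}+\sigma_{\rm O}/2$, exceeds 5.2 b below 10 keV and 4.8 b up to 310 keV. This covers all regenerations counted below, since their equivalent visible energy $E'+\Delta(B+1)/B$ is at most $E+|\Delta|/2$. For a room-temperature thermal spectrum we take 6.5 b. The heavy-water value used by STEREO corresponds to 7.4 b.

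### 3.3. The hidden neutron source

The reactor operating at Krasnoyarsk during the measurement, ADE-2, was a large water-cooled graphite reactor fueled mainly with natural uranium (Dmitriev, 1998; Diakov, 2011). Graphite is a favorable source because it needs many collisions to slow a neutron down.

We have no engineering drawings of the core. We use a reference cell with dimensions typical of this class of reactor, a 20 cm pitch and a 35 mm metal rod, and choose the other inputs on the unfavorable side:

| Material | Area in the cell | Atoms or molecules per cm of channel |
|---|---|---|
| Graphite, 1.6 g/cm³ | 360 cm² | $2.89\times10^{25}$ |
| Water, 1 g/cm³ | 5 cm² | $1.67\times10^{23}$ |
| Uranium, 0.8% fissile | 9.6 cm² | $4.62\times10^{23}$ |

The water corresponds to a film almost 4 mm thick. The fissile fraction is raised above the natural 0.72% to allow for enriched elements and plutonium. We also assume that at least 85% of fissions are thermal, about 90% being usual in such lattices. Section 4 tests the dependence on the cell.

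**Slowing-down neutrons.** In any arrangement of non-absorbing materials with constant cross sections, a uniform isotropic $1/E$ flux solves the transport equation. With weak absorption, standard slowing-down theory (Weinberg and Wigner, 1958) gives

$$q(E)=\sum_i\xi_i\,n_i(E). \tag{8}$$

Here $q$ is the number of neutrons per fission that slow past $E$, and $n_i$ is the number of collisions on species $i$ per fission and per unit of $\ln E$. The mean logarithmic energy loss $\xi_i$ is 0.158 for carbon, 1 for hydrogen and 0.120 for oxygen. The corresponding cross sections are 4.74, 20.4 and 3.8 b.

Each material contributes to Eq. (8) in proportion to $\xi\sigma$ times its number of nuclei. These products are 21.6 cm for graphite, 6.9 cm for water and about 0.1 cm for the metals. Carbon thus carries more than 75% of the slowing down. Above 10 keV the share of water falls, reaching 13% at 300 keV, which leaves room for the few per cent due to inelastic scattering on uranium. Hence

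$$n_{\rm C}(E)\ge0.75\,q(E)/0.158. \tag{9}$$

We bound $q$ in two bands.

- From 1 eV to 1 keV, $q$ is at least the number of thermal absorptions in the fuel. The absorption cross sections of $^{235}$U and $^{238}$U are 681 b and 2.68 b, and the fission cross section is 583 b. Thus
$$q\ge0.85\,\frac{0.008\times681+0.992\times2.68}{0.008\times583}\simeq1.48,$$
and $n_{\rm C}\ge7.0$. Multiplying by 5.2 b gives at least 36 b per unit of $\ln E$.

- From 1 to 300 keV, we start from 2.43 neutrons per fission. The unshielded absorption integral above 1 keV is below 5 b per uranium atom, against a slowing-down power of about 50 to 60 b, so at most 10% are absorbed. We allow 3% each for fast fission and leakage. At the top of the band, up to 8% of neutrons are born below $E$, but almost none of that absorption has yet occurred. Throughout the band, $q\ge0.83\times2.43>2.0$ and $n_{\rm C}\ge9.4$. Multiplying by 4.8 b gives at least 45 b per unit of $\ln E$.

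**Thermal neutrons.** The fuel absorbs thermal neutrons and produces practically none, so the mean thermal flux is higher in the graphite than in the fuel. Setting the two fluxes equal underestimates the number of scatterings per fission.

The cell contains $7.8\times10^3$ carbon atoms per fissile atom. At room temperature, the spectrum-averaged cross sections are at least 4.6 b for scattering on carbon and 504 b for fission. The number of thermal scatterings per fission is then

$$N_{\rm th}\ge0.85\times7.8\times10^3\times\frac{4.6}{504}>60. \tag{10}$$

Multiplying by 6.5 b gives 390 b. The real moderator is hot, which increases this product because the fission cross section falls faster with temperature than the scattering cross section of heavy water. We keep this term only for $|\Delta|\le1$ meV, where the splitting is small compared with thermal energies.

**Total.** The weight in Eq. (6) integrates to

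$$J(E)\equiv\int_0^E w(x)\,\frac{dx}{x}=2\,{\rm artanh}\,w(E)-2w(E).$$

Adding the three contributions, we obtain, in barns,

$$Y\ge0.9\,\Big\{390\,\chi+36\,[J(1\text{ keV})-J(1\text{ eV})]+45\,[J(300\text{ keV})-J(1\text{ keV})]\Big\}, \tag{11}$$

where $\chi=1$ for $|\Delta|\le1$ meV and $\chi=0$ otherwise. For small splittings, this gives $Y\ge0.9\,(390+249+257)\text{ b}>800$ b.

Equation (11) omits collisions above 300 keV and collisions on nuclei other than carbon. It also omits regeneration in the detector's reflector and direct capture on $^3$He. All of these would increase the signal.

## 4. Constraints on the swapping probability

Kozlov et al. (2000) give the measured and predicted neutral-current yields as

$$\sigma_{\rm exp}=(3.09\pm0.30)\times10^{-44},\qquad\sigma_{\rm th}=(3.18\pm0.17)\times10^{-44}\ \ \text{cm}^2/\text{fission}.$$

The prediction agrees with the effective field theory analysis of Butler et al. (2002). However, it uses a $^{235}$U spectrum whose inverse beta decay yield is about $6.4\times10^{-43}$ cm², whereas Daya Bay measures $(6.16\pm0.12)\times10^{-43}$ cm² (An et al., 2025). Daya Bay requires a positron, so its value is unaffected by swapping.

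We therefore lower the prediction by 5%, to $3.02\times10^{-44}$ cm², which weakens our limit. The excess is then $(0.07\pm0.345)\times10^{-44}$ cm², and its one-sided Gaussian upper limit is

$$\delta\sigma<0.64\times10^{-44}\ \text{cm}^2/\text{fission}\quad(95\%\ \text{C.L.}). \tag{12}$$

Any ordinary neutron background from the reactor would leave less room for a signal. The confidence level refers to the errors on the yields, with the reactor inputs fixed at the unfavorable values of Section 3. From $p=2\sqrt{\delta\sigma/Y}$ and $Y\ge800$ b, we obtain

$$\boxed{p<5.7\times10^{-12}}\qquad(10\ \mu\text{eV}\le|\Delta|\le1\text{ meV}), \tag{13}$$

or $\theta<1.7\times10^{-6}$. At the STEREO limit, hidden neutrons would have added at least $1.9\times10^{-43}$ cm² per fission, six times the entire observed yield.

Table 1 gives the limits at larger splittings.

**Table 1.** Limits at 95% C.L. for either sign of $\Delta$. Each limit on $p$ also holds at smaller $|\Delta|$, down to 10 μeV.

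| $\lvert\Delta\rvert$ | Lower bound on $Y$ | Upper limit on $p$ | Upper limit on $\varepsilon$ |
|---|---|---|---|
| 1 meV | 800 b | $5.7\times10^{-12}$ | 1.7 neV |
| 1 eV | 430 b | $7.7\times10^{-12}$ | 2.0 μeV |
| 100 eV | 280 b | $9.6\times10^{-12}$ | 0.22 meV |
| 2 keV | 174 b | $1.2\times10^{-11}$ | 4.9 meV |
| 20 keV | 82 b | $1.8\times10^{-11}$ | 59 meV |

At 2 keV, our limit of 4.9 meV is below the 7.9 meV quoted by STEREO, and it includes the thresholds of both conversions. With the reference value $|\vec A_+-\vec A_-|=10^9$ T m, it gives $g<8.2\times10^{-5}$ m$^{-1}$. It does not reach the largest coupling expected for Planck-scale branes, $\varepsilon=2.9$ meV (Almazán et al., 2022), or the string benchmark $g=5.2\times10^{-5}$ m$^{-1}$ (Sarrazin, 2026).

The following checks, all at small splitting, show that the improvement over Eq. (3) does not hinge on any one input.

- **The reactor cell.** Halving the graphite and doubling the water lowers the carbon share in Eq. (9) from 0.75 to 0.44 and halves $N_{\rm th}$. Then $Y\ge440$ b and $p<7.6\times10^{-12}$.

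- **The experimental error.** Kozlov et al. quote a single-neutron rate of $24.39\pm2.24$ per $10^5$ s before corrections and $18.30\pm1.71$ after them. Keeping the larger absolute error, and adding the errors of the corrections and normalization, raises the error on $\sigma_{\rm exp}$ to about $0.40\times10^{-44}$ cm². The limit becomes $6.3\times10^{-12}$.

- **The antineutrino prediction.** Attributing the whole neutral-current yield to swapping gives $\delta\sigma<3.6\times10^{-44}$ cm² and $p<1.3\times10^{-11}$.

- **Another target.** Filled with light water, the same detector measured $(6.39\pm0.19)\times10^{-43}$ cm² per fission. Comparison with the Daya Bay $^{235}$U yield gives $\delta\sigma<6.0\times10^{-44}$ cm². Section 3.3 gives at least 130 collisions per fission below 10 keV, where water has at least 21 b per proton. Thus $Y\ge2450$ b and $p<1.0\times10^{-11}$.

- **Another reactor and detector.** Bugey-4 counted neutrons in water 15 m from a pressurized water reactor and measured $(5.75\pm0.08)\times10^{-43}$ cm² per fission (Déclais et al., 1994). The Daya Bay total yield is $(5.84\pm0.07)\times10^{-43}$ cm². It becomes $5.79\times10^{-43}$ cm² for the $^{239}$Pu fission fraction of Bugey, which is larger by 0.024. Setting the slightly negative excess to zero gives $\delta\sigma<1.8\times10^{-44}$ cm².

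  No cell model is needed here, because $\xi_i\le1$ in Eq. (8) implies $\sum_in_i\ge q$. More than half of the fission neutrons reach 1 eV in such a reactor, so $q\ge1.3$. Taking 21 b per proton from 1 eV to 10 keV and 14 b from 10 to 100 keV gives $Y\ge260$ b. Hence $p<1.7\times10^{-11}$, independently of all Krasnoyarsk data.

## 5. Conclusion

Neutron swapping adds a term $p^2Y/4$ to the yield per fission of any reactor antineutrino detector that counts only neutrons. The Krasnoyarsk deuteron experiment combined a graphite moderator, an underground site and a small antineutrino signal, which makes it very sensitive to this term. With the stated reactor model, its data give $p<5.7\times10^{-12}$. This is five times below the best previous laboratory limit and about 3500 times below the reach of the original cold-beam proposal. The Bugey-4 data independently improve on the previous limit as well.

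Slowing-down neutrons extend the test to splittings of either sign up to 20 keV, including the value expected in the two-brane model. The benchmark couplings of that model lie a factor of 1.6 to 1.7 below our limit and remain allowed. A transport calculation with the actual core and detector would restore the positive contributions omitted here and should narrow this gap.
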